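\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Graph}{\mathrm{Graph}_\omega}
\newcommand{\TFAB}{\mathrm{TFAB}_\omega}

\title{An explicit reduction of graphs to torsion-free abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the Paolini--Shelah theorem that
isomorphism of countable graphs reduces continuously to isomorphism of
countable torsion-free abelian groups. The group attached to a graph is
defined by one formula, as a group of eventually constant sequences. The graph
is recovered using the fact that the group algebra of a free group has only
trivial units.
\end{abstract}

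\maketitle

\section{Introduction}

Let $\Graph$ and $\TFAB$ be the spaces of graphs and of torsion-free abelian
groups with domain $\omega$. We prove the Main Theorem of Paolini and Shelah
\cite{PS}.

\begin{theorem}
There is a continuous, indeed computable, map $\mathbf B\colon\Graph\to\TFAB$
such that
\[
 \Gamma\cong\Delta\iff \mathbf B(\Gamma)\cong\mathbf B(\Delta)
 \qquad\text{for all }\Gamma,\Delta\in\Graph .
\]
Consequently $\TFAB$ is Borel complete.
\end{theorem}

The last sentence follows from the first because isomorphism on any Borel class
of countable structures is Borel reducible to isomorphism of graphs \cite{FS}.
The first sentence is proved from scratch in Sections \ref{s:def} and
\ref{s:proof}.

\subsection*{Previous work}
Friedman and Stanley \cite{FS} conjectured that $\TFAB$ is Borel complete.
Hjorth \cite{Hj} showed that its isomorphism relation is not Borel, and Downey
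and Montalb\'an \cite{DM} showed that it is complete analytic. The following
proofs of the conjecture are known.
\begin{itemize}
\item Paolini and Shelah \cite{PS} build a system of finite partial bijections
by an induction that preserves a condition on supports of linear combinations.
They use it to code structures with two equivalence relations.
\item Laskowski and Ulrich \cite{LU1} build a Fra\"iss\'e limit of vector spaces
with named subspaces, lift permutations to it by back-and-forth, and code graphs
in two linked copies of it. They pass to torsion-free groups by reductions of
Shelah and Ulrich \cite{SU}. Their paper \cite{LU2} extends the method to modules
and contains a succinct self-contained proof. Building on it, \cite{LU3} shows
that even $\mathrm{Th}(\Z^{(\omega)})$ is Borel complete.
\item Crittenden and Harrison-Trainor \cite{CH} simplify the proof of
\cite{PS}. They obtain its combinatorial part from a Fra\"iss\'e-style
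construction with a closure operator.
\end{itemize}
Each of these proofs rests on an auxiliary structure built in infinitely many
stages, which must have many symmetries while its basis stays recognizable.

\subsection*{What is new}
Our contribution is the construction and its proof. The group is given directly
in terms of the graph by formula \eqref{eq:G}. The proof uses no stage-by-stage
construction, amalgamation or back-and-forth argument, and it passes through no
intermediate class of structures.

The idea is as follows. A graph spans a subspace of the vector space with basis
$\omega^2$. We want to let every permutation of $\omega$ act on this space and,
up to scalars, to forbid all other linear maps. We first achieve this for the
countably many \emph{finitely supported} permutations, by letting them act
through a free group, whose group algebra has only trivial units. We then pass to
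eventually constant sequences. A sequence of permutations, acting termwise, maps
the eventually constant sequences onto themselves exactly when it converges to a
permutation, and every permutation is a limit of finitely supported ones.

The ingredients have precedents. Marking subspaces by divisibility is classical
and is used in \cite{Hj,DM,PS}. So is encoding multiplication in an algebra by
subspaces \cite{Br,Co}. Lemma \ref{l:unit} is due to Higman \cite{Hi}; we include
the standard unique-product argument (cf.\ \cite{Bo}). Realizing a permutation
coordinatewise, modulo eventual equality, is a device that Laskowski and Ulrich
\cite[\S2]{LU0} used for cross-cutting equivalence relations. To my knowledge,
its combination with Higman's lemma is new.

\section{The groups}\label{s:def}

We identify a graph with its edge relation $\Gamma\subseteq\omega^2$.
Permutations of $\omega$ act on $\omega^2$ by $\sigma(i,j)=(\sigma i,\sigma j)$,
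and hence on the $\Q$-vector space $W$ with basis $\omega^2$.

Let $F$ be the free group on $t_0,t_1,\dots$, and let $t_i$ act on $\omega$ as
the transposition of $i$ and $i+1$. Every finitely supported permutation is then
induced by an element of $F$. Let $R=\Q[F]$ be the group algebra, with basis $F$.
Thus $W$ is a left $R$-module. Call an element of $R$ or $W$ \emph{$p$-integral}
if all its coefficients have denominators prime to $p$.

Let $V$ be the countable $\Q$-vector space of all sequences
\[
 x=(r_n,s_n,w_n)_{n<\omega}\in(R\times R\times W)^\omega
\]
such that $r_n=s_n=0$ for all large $n$ and $w_n$ is eventually constant. Write
$w_\infty$ for the eventual value of $w_n$. We regard $r_n,s_n,w_n,w_\infty$ as
linear functions of $x$. Once and for all, list the countably many linear
functions
\begin{equation}\label{eq:maps}
 r_n,\qquad s_n,\qquad w_n,\qquad s_n-r_na,\qquad w_n-r_ne
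 \qquad\quad(n<\omega,\ a\in F,\ e\in\omega^2)
\end{equation}
as $f_3,f_5,f_7,f_{11},\dots$, indexed by the odd primes. For a graph $\Gamma$,
put $f^\Gamma_p=f_p$ if $p$ is odd, and let $f_2^\Gamma(x)\in W$ be obtained from
$w_\infty(x)$ by setting the coefficients of all $e\notin\Gamma$ to zero. Define
\begin{equation}\label{eq:G}
 \boxed{\,G_\Gamma=\{x\in V:\ f^\Gamma_p(x)\text{ is $p$-integral for every prime }p\}.\,}
\end{equation}
This is a subgroup of $V$, so it is a countable torsion-free abelian group.

\section{Proof of the theorem}\label{s:proof}

\begin{lemma}\label{l:ker}
Every isomorphism $G_\Gamma\to G_\Delta$ extends to a linear automorphism of $V$
that maps $\ker f_p^\Gamma$ onto $\ker f_p^\Delta$ for every prime $p$.
\end{lemma}

\begin{proof}
Any $x\in V$ has only finitely many distinct terms. So some positive integer
multiple of $x$ has integer coefficients throughout, and this multiple lies in
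$G_\Gamma$ and in $G_\Delta$. Hence the isomorphism extends to a linear
automorphism of $V$.

For $x\in G_\Gamma$, the element $p^{-k}x$ satisfies the conditions in
\eqref{eq:G} at all primes other than $p$. It satisfies the condition at $p$ for
every $k$ if and only if $f_p^\Gamma(x)=0$. So $\ker f^\Gamma_p$ is the
$\Q$-span of $\bigcap_k p^kG_\Gamma$, and likewise for $\Delta$. The isomorphism
maps $\bigcap_k p^kG_\Gamma$ onto $\bigcap_k p^kG_\Delta$.
\end{proof}

\begin{lemma}[Higman]\label{l:unit}
If $uv=1$ in $R$, then $u=cg$ for some $c\in\Q\setminus\{0\}$ and $g\in F$.
\end{lemma}

\begin{proof}
Write $|g|$ for reduced word length. If $g,h\in F$ and $h\ne1$, then $gh$ or
$gh^{-1}$ is longer than $g$. Indeed, write $h$ as a reduced word $yzy^{-1}$ with
$z\neq1$ cyclically reduced. The words $h$ and $h^{-1}$ differ at letter $|y|+1$.
So in one of the two products at most $|y|$ pairs of letters cancel, and that
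product has length at least $|g|+|z|$.

Let $A,B\subseteq F$ be the supports of $u,v$, and choose $(a,b)\in A\times B$
with $|ab|$ maximal. If $ab=a'b'$ for a different pair $(a',b')\in A\times B$,
then $h=b^{-1}b'\ne1$, and one of $(ab)h=ab'$ and $(ab)h^{-1}=a'b$ is longer than
$ab$, a contradiction. So $ab$ has nonzero coefficient in $uv=1$, whence $ab=1$.
By maximality $AB=\{1\}$, so $A=\{a\}$.
\end{proof}

\subsection*{Step 1: if $\Gamma\cong\Delta$, then $G_\Gamma\cong G_\Delta$}
Let $\sigma$ be a permutation of $\omega$ with $\sigma\Gamma=\Delta$. Choose
$g_n\in F$ agreeing with $\sigma$ on $\{0,\dots,n\}$. Each $w\in W$ has finite
support, so $g_nw=\sigma w$ and $g_n^{-1}w=\sigma^{-1}w$ for all large $n$.
Therefore
\[
 \varphi(x)=(g_nr_n,\ g_ns_n,\ g_nw_n)_{n<\omega}
\]
defines a linear automorphism of $V$, with inverse given in the same way by the
$g_n^{-1}$. If $f_p$ is one of the functions \eqref{eq:maps} with index $n$, then
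$f_p(\varphi x)=g_nf_p(x)$. Also $w_\infty(\varphi x)=\sigma w_\infty(x)$, so
$f_2^\Delta(\varphi x)=\sigma f_2^\Gamma(x)$. Since $g_n$ and $\sigma$ only
permute basis vectors, $f_p^\Delta(\varphi x)$ is $p$-integral if and only if
$f_p^\Gamma(x)$ is. Thus $\varphi(G_\Gamma)=G_\Delta$.

\subsection*{Step 2: if $G_\Gamma\cong G_\Delta$, then $\Gamma\cong\Delta$}
Let $\varphi$ be the automorphism of $V$ given by Lemma \ref{l:ker}. It maps the
kernel of each function in \eqref{eq:maps} onto itself. The functions
$r_n,s_n,w_n$ are onto $R,R,W$, so $\varphi$ induces linear automorphisms
$\alpha_n,\beta_n,\gamma_n$ of these three spaces, with
\[
 \varphi(x)=\bigl(\alpha_n(r_n),\ \beta_n(s_n),\ \gamma_n(w_n)\bigr)_{n<\omega}.
\]

Put $u_n=\alpha_n(1)$. Given $a\in F$ and $e\in\omega^2$, take $x\in V$ with
$n$th term $(1,a,e)$. Both $s_n-r_na$ and $w_n-r_ne$ vanish at $x$, hence also at
$\varphi(x)$. That is,
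\[
 \beta_n(a)=u_na\qquad\text{and}\qquad\gamma_n(e)=u_ne .
\]
By linearity, $\beta_n$ and $\gamma_n$ are both left multiplication by $u_n$. As
$\beta_n$ is onto, $u_nv=1$ for some $v\in R$. By Lemma \ref{l:unit},
$u_n=c_ng_n$ with $c_n\in\Q\setminus\{0\}$ and $g_n\in F$.

For $e\in\omega^2$, let $x_e\in V$ be the constant sequence with value $(0,0,e)$.
Since $\varphi(x_e)$ and $\varphi^{-1}(x_e)$ belong to $V$, the sequences
\[
 (c_n\,g_ne)_{n<\omega}\qquad\text{and}\qquad(c_n^{-1}\,g_n^{-1}e)_{n<\omega}
\]
are eventually constant. Taking $e=(i,i)$, we see that $c_n$, $g_n(i)$ and
$g_n^{-1}(i)$ have eventual values, say $c\neq0$, $\sigma(i)$ and $\tau(i)$. For
each $i$ and all large $n$ we have $\tau(\sigma(i))=g_n^{-1}(g_n(i))=i$, and
similarly $\sigma(\tau(i))=i$. So $\sigma$ is a permutation of $\omega$, and
\begin{equation}\label{eq:limit}
 w_\infty(\varphi x)=c\,\sigma w_\infty(x)\qquad\text{for all }x\in V.
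\end{equation}
Now Lemma \ref{l:ker} for $p=2$ gives
\[
 e\notin\Gamma\iff f_2^\Gamma(x_e)=0\iff f_2^\Delta(\varphi x_e)=0
 \iff\sigma e\notin\Delta .
\]
Thus $\sigma$ is an isomorphism from $\Gamma$ to $\Delta$.

\subsection*{Step 3: continuity}
Fix an enumeration of $V$ without repetitions. List the infinite set $G_\Gamma$
in the induced order, and let $\mathbf B(\Gamma)$ be the resulting copy of
$G_\Gamma$ with domain $\omega$. Whether a given $x\in V$ lies in $G_\Gamma$
depends only on the intersection of $\Gamma$ with the finite support of
$w_\infty(x)$. So the first $k$ elements of $G_\Gamma$, and hence any given entry
of the operation tables of $\mathbf B(\Gamma)$, are determined by finitely many
edges and non-edges of $\Gamma$. Thus $\mathbf B$ is continuous.

If $V$ and the list \eqref{eq:maps} are enumerated effectively, then $\mathbf B$
is computable: to decide whether $x\in G_\Gamma$, one need only test the primes
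dividing a common denominator of the coefficients of $x$. This completes the
proof of the theorem. \qed

\section{A by-product}

This section is not needed for the theorem. In a second paper \cite{PS2},
Paolini and Shelah proved that $\TFAB$ is \emph{faithfully} Borel complete. This
also follows from \eqref{eq:limit}. We use two classical facts \cite{Ke}: the
isomorphism class of a countable structure is Borel (Scott), and a set that is
both analytic and coanalytic is Borel (Suslin).

\begin{corollary}
If $K\subseteq\Graph$ is Borel and closed under isomorphism, then
$K^*=\{H\in\TFAB: H\cong G_\Gamma\text{ for some }\Gamma\in K\}$ is Borel.
\end{corollary}

\begin{proof}
Let $G=G_\emptyset$. For every $\Gamma$ we have
$G=\bigcup_k2^{-k}G_\Gamma$, so $G$ is naturally identified with
$G_\Gamma\otimes\Z[1/2]$. For each $k\in\Z$, the map $\Gamma\mapsto2^kG_\Gamma$
from the compact space $\Graph$ to the power set of $G$ is continuous. It is
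injective because $x_e/2\in G_\Gamma$ if and only if $e\notin\Gamma$. Hence
$S=\{2^kG_\Gamma:k\in\Z,\ \Gamma\in K\}$ is Borel.

By Step 2, every automorphism of $G$ satisfies \eqref{eq:limit} for some $c$ and
$\sigma$. It therefore maps $G_\Gamma$ onto $2^kG_{\sigma\Gamma}$, where $k$ is
the $2$-adic valuation of $c$. So $S$ is invariant under $\mathrm{Aut}(G)$.

Now $H\in K^*$ if and only if some isomorphism $H\otimes\Z[1/2]\to G$ maps $H$
onto a member of $S$. This condition is analytic. By the invariance of $S$, it
holds if and only if $H\otimes\Z[1/2]\cong G$ and every such isomorphism maps $H$
onto a member of $S$. This condition is coanalytic.
\end{proof}

\end{document}
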